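\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Cb}[1]{C_{\mathrm b}^{#1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[The sharp rate in an effective Ratner theorem]{The sharp rate in an effective Ratner theorem\\ for $\SL(2,\R)\ltimes\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

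\begin{abstract}
Browning and Vinogradov proved that the expanding translates of a certain closed unipotent orbit in the space of affine lattices equidistribute with error $O(y^{1/4}\log^2(1/y))$, and suggested that the exponent $\frac14$ could be increased. We remove the logarithms and show that the exponent is best possible. In fact the error is $y^{1/4}\Lambda(f)+O(y^{1/4}(\log 1/y)^{-1/14})$, where $\Lambda$ is an explicit non-zero distribution built from closed $\SL(2,\R)$-orbits.
\end{abstract}

\maketitle

\section{Introduction}

Ratner's theorems \cite{Ratner} identify the limits of expanding unipotent orbits, but give no information about the speed of convergence. Polynomial rates are now available in many settings, although the true rate is seldom known when the orbit is not horospherical. Our aim is to determine it for the orbit that governs the gaps in $\sqrt n$ modulo $1$.

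Let $G=\SL(2,\R)\ltimes\R^2$, with the law $(M,\xi)(M',\xi')=(MM',\xi M'+\xi')$ for row vectors $\xi,\xi'$, and identify $M\in\SL(2,\R)$ with $(M,0)$. Let $\Gamma=\SL(2,\Z)\ltimes\Z^2$, and let $\mu$ be the invariant probability measure on $X=\Gamma\backslash G$. Put
\[
a(y)=\begin{pmatrix}\sqrt y&0\\0&1/\sqrt y\end{pmatrix},\qquad
v(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad
u(x)=\Big(v(x),\Big(\frac x2,\frac{x^2}4\Big)\Big).
\]
The $u(x)$ form a one-parameter group, and $u(2)\in\Gamma$. Elkies and McMullen \cite{EM} deduced from Ratner's work that the closed curves $\Gamma u(x)a(y)$ equidistribute as $y\to0$, and they asked for an error term. Extending a method that Str\"ombergsson \cite{S15} had developed for orbits of $v(x)$, Browning and Vinogradov \cite[Thm.~1.1]{BV} proved that
\begin{equation}\label{eq:BV}
\frac12\int_{-1}^1f(u(x)a(y))\,dx-\int_Xf\,d\mu\ll\|f\|_{\Cb8}\,y^{1/4}\log^2(2+y^{-1}).
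\end{equation}
They surmised that $\frac14$ is not the true exponent, and pointed to $\frac12$ as the natural limit. Later work covers more general curves \cite{V}, larger groups \cite{SV,Kim} and more general orbits \cite{Xing}, and there is now a proof of the Elkies--McMullen gap theorem by the circle method \cite{RT}. As far as we know, however, \eqref{eq:BV} has not been sharpened.

We shall replace \eqref{eq:BV} by an asymptotic formula. For $Q\ge1$, let $Y_Q\subset X$ be the set of points $\Gamma(1,\xi)M$ for which $\xi$ has exact order $Q$ in $\R^2/\Z^2$. This is a closed $\SL(2,\R)$-orbit, and we write $\nu_Q$ for its invariant probability measure. With $\sigma(t)=(1,(0,t))$, define
\begin{equation}\label{eq:Lambda}
\Lambda_q(f)=\int_\R\bigg(\int_{Y_{q^2}}f(g\sigma(s^2))\,d\nu_{q^2}(g)-\int_Xf\,d\mu\bigg)ds,
\qquad
\Lambda(f)=\sum_{q\ge1}\phi(q)\Lambda_q(f).
\end{equation}
Lemma \ref{lem:Lambda} shows that these converge absolutely and that $\Lambda(f)\ll\|f\|_{\Cb4}$. Finally, let
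\[
\kappa=\int_{\SU(3)}|\tr g|\,dg .
\]
We shall see that $\kappa\le\cos\frac\pi8$, so that $\delta=\frac1{14}$ is admissible in all that follows.

\begin{theorem}\label{th:main}
Let $0<\delta<1-\kappa$. For all $f\in\Cb5(X)$ and $y>0$ we have
\[
\frac12\int_{-1}^1f(u(x)a(y))\,dx=\int_Xf\,d\mu+y^{1/4}\Lambda(f)
+O_\delta\bigg(\frac{\|f\|_{\Cb5}\,y^{1/4}}{\log^{\delta}(2+y^{-1})}\bigg).
\]
In particular, the left hand side of \eqref{eq:BV} is $O(\|f\|_{\Cb5}\,y^{1/4})$.
\end{theorem}

Here $\Cb m(X)$ consists of the $C^m$ functions with bounded left-invariant derivatives of order at most $m$. The norm is specified in Section \ref{sec:fourier}.

Our second result allows a density. It refines \cite[Thm.~1.2]{BV}, where the error is $y^{1/4}$ times a positive power of the logarithm. As there, we measure $\rho$ by the interpolated Sobolev norm $\|\rho\|_\eta=\|\rho\|_{W^{1,1}}^{1-\eta}\|\rho\|_{W^{2,1}}^{\eta}$.

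\begin{theorem}\label{th:density}
Let $0<\delta<1-\kappa$ and $0<\eta<1$. For all compactly supported $\rho\in W^{2,1}(\R)$, all $f\in\Cb5(X)$ and all $y>0$ we have
\begin{align*}
\int_\R f(u(x)a(y))\rho(x)\,dx={}&\int_Xf\,d\mu\int_\R\rho(x)\,dx
+2y^{1/4}\sum_{q\ge1}\Lambda_q(f)\sum_{\substack{j\in\Z\\(j,q)=1}}\rho\Big(\frac{2j}q\Big)\\
&+O_{\delta,\eta}\bigg(\frac{\|\rho\|_\eta\|f\|_{\Cb5}\,y^{1/4}}{\log^{\delta}(2+y^{-1})}\bigg).
\end{align*}
\end{theorem}

The secondary term is really present, on every piece of the orbit. Thus the exponent in \eqref{eq:BV} cannot be increased.

\begin{cor}\label{cor:sharp}
Let $\rho=\frac12\mathbf 1_{[-1,1]}$, or let $\rho$ be as in Theorem \ref{th:density}, non-negative and not identically zero. Then there are a real $f\in C_c^\infty(X)$ with $\int_Xf\,d\mu=0$ and a constant $C>0$ such that
\[
\int_\R f(u(x)a(y))\rho(x)\,dx\sim Cy^{1/4}\qquad(y\to0).
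\]
\end{cor}

The shape of \eqref{eq:Lambda} is suggested by the identity
\[
u(x_0+2y^{1/4}s)\,a(y)=u(x_0)\,v(2y^{1/4}s)\,a(y)\,\big(1,(y^{3/4}s,s^2)\big).
\]
If $x_0=2j/q$ with $(j,q)=1$, then $\Gamma u(x_0)\in Y_{q^2}$. So for $x-x_0$ of order $y^{1/4}$ our curve follows the three-dimensional sets $Y_{q^2}\sigma(s^2)$, and each rational point leaves a bias of that order. The proof does not use this picture. It extracts $\Lambda$ from Gauss sums, and then shows that the remaining exponential sums are smaller, on average over the modulus, than the square root of the modulus. For the second step we follow Hooley \cite{Hooley}, Fouvry and Michel \cite{FM}, and Kowalski and Soundararajan \cite{KS}.

Let $\mathcal E_f(y)$ denote the remainder in Theorem \ref{th:main}. One would like to know whether $\mathcal E_f(y)\ll y^{1/2-\eps}$. We have not been able to prove this, or any power saving over $y^{1/4}$, for general $f$. Our last result proves it for a class of test functions, and reduces the general case to a question about the sums
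\begin{equation}\label{eq:S}
S(n,l,k;c)=\sum_{\substack{d\bmod 2|c|\\(d,c)=1}}e\Big(\frac{-nd^2-2kd+4l\bar d}{4c}\Big),
\qquad d\bar d\equiv1\bmod c.
\end{equation}
The Fourier coefficients $f_{n,l}$ in the statement are defined in \eqref{eq:coeffs}.

\begin{theorem}\label{th:power}
Let $0<y\le1$, $\eps>0$ and $1<\vartheta<\frac32$.
\begin{enumerate}[\rm(i)]
\item If $f_{n,l}=0$ for all $n\ge1$ and $l\ne0$, then $\mathcal E_f(y)\ll_\eps\|f\|_{\Cb5}\,y^{1/2-\eps}$.
\item Suppose that, for some $A\ge0$, we have $\sum_{1\le c\le x}S(n,l,0;c)\ll(n|l|)^Ax^\vartheta$ for all $x,n\ge1$ and $l\neq0$. Then there is an $m$ such that $\mathcal E_f(y)\ll\|f\|_{\Cb m}\,y^{1-\vartheta/2}$ for all $f\in\Cb m(X)$.
\item Conversely, suppose that $\mathcal E_f(y)\ll_fy^{1-\vartheta/2}$ for all $f\in C_c^\infty(X)$. Then
\[
\sum_{c\ge1}S(n,l,0;c)W(c/x)\ll_{n,l,W}x^\vartheta\qquad(x\ge1)
\]
for all $n\ge1$, $l\ne0$ and $W\in C_c^\infty(0,\infty)$.
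\end{enumerate}
\end{theorem}

For $l\ne0$, the sums $S(n,l,0;c)$ are relatives of the hyper-Kloosterman sums of rank three. We know of no power saving over the Weil bound when they are summed over $c$. See \cite[\S1]{KS} for the general problem, and Buttcane \cite{Buttcane} for a spectral formula for hyper-Kloosterman sums.

\medskip

The paper is arranged as follows. Section \ref{sec:fourier} expresses the orbit integral in terms of the sums \eqref{eq:S}. Section \ref{sec:sums} bounds these sums on average when $l\ne0$, and Section \ref{sec:secondary} evaluates the contribution of $l=0$. Theorems \ref{th:main} and \ref{th:density} are deduced in Section \ref{sec:error}. Corollary \ref{cor:sharp} and Theorem \ref{th:power} occupy Sections \ref{sec:cor} and \ref{sec:power}.

\begin{notation}
We write $e(x)=e^{2\pi ix}$ and $e_q(x)=e(x/q)$. The functions $\phi,\tau,\omega$ have their usual arithmetic meaning, and $\mu(h)$ with an integer argument is the M\"obius function. Implied constants may depend on $\delta,\eta,\eps,\vartheta$ and on the number of derivatives taken.
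\end{notation}

\section{Fourier decomposition}\label{sec:fourier}

The expansion in this section is that of \cite[\S4]{S15} and \cite[\S\S2, 4]{BV}, except that we use Bruhat coordinates in place of Iwasawa coordinates. Let
\[
X_1=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right),\quad
X_2=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right),\quad
X_3=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right),\quad
X_4=(1,0),\quad X_5=(0,1)
\]
be the standard basis of $\mathfrak{sl}(2,\R)\oplus\R^2$. The norm $\|f\|_{\Cb m}$ is the sum of the supremum norms of the derivatives of $f$ along all monomials in the $X_i$ of degree at most $m$. Until the end of Section \ref{sec:error} we assume that $\|f\|_{\Cb5}\le1$ and, unless otherwise stated, that $0<y\le1$.

For $M\in\SL(2,\R)$, $n\ge0$ and $l\in\Z$, put
\begin{equation}\label{eq:coeffs}
f_n(M)=\int_{\R^2/\Z^2}f((1,\xi)M)e(-n\xi_1)\,d\xi,\qquad
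f_{n,l}(M)=\int_0^1f_n(v(t)M)e(-lt)\,dt.
\end{equation}
If $T\in\SL(2,\Z)$ has bottom row $(c,d)$, then $T(1,\xi)M=(1,\xi T^{-1})TM$. It follows that $f_n(TM)$ is the Fourier coefficient of $\xi\mapsto f((1,\xi)M)$ at $(nd,-nc)$. In particular $f_n$ is left invariant under $v(\Z)$, and
\begin{equation}\label{eq:fourier}
f((1,\xi)M)=f_0(M)+\sum_{n\ge1}\sum_{(c,d)=1}f_n(TM)\,e\big(n(d\xi_1-c\xi_2)\big).
\end{equation}
The function $f_{n,0}(M)$ depends only on the bottom row $(r,w)$ of $M$, and we denote it by $F_n(r,w)$. Throughout, $R=\sqrt{r^2+w^2}$. The next result is a variant of \cite[Lemmas 4.2 and 4.4]{S15}.

\begin{lemma}\label{lem:decay}
Let $n\ge1$ and $j,m\ge0$. Then $f_n(M)\ll\|f\|_{\Cb m}(1+nR)^{-m}$, and
\begin{align}
f_{n,l}(M)&\ll\|f\|_{\Cb{j+m}}\,|l|^{-j}R^{2j}(1+nR)^{-m}\qquad(l\ne0),\label{eq:decay}\\
|F_n(r,w)|+R\,|\nabla F_n(r,w)|&\ll\|f\|_{\Cb4}(1+nR)^{-3}.\label{eq:Fdecay}
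\end{align}
\end{lemma}

\begin{proof}
For $\zeta\in\R^2$ we have $(1,\xi)M(1,\zeta)=(1,\xi+\zeta M^{-1})M$, and the first coordinate of $\zeta M^{-1}$ is $\zeta_1w-\zeta_2r$. Hence
\[
(X_4f)_n=2\pi inw\,f_n,\qquad(X_5f)_n=-2\pi inr\,f_n,
\]
and likewise for $f_{n,l}$. Iterating gives the factor $(1+nR)^{-m}$.

The map $f\mapsto f_{n,l}$ commutes with $\mathfrak{sl}(2,\R)$. For fixed $M$, put
$\Xi=M^{-1}X_1M=\left(\begin{smallmatrix}rw&w^2\\-r^2&-rw\end{smallmatrix}\right)$.
Then $v(t)M=M\exp(t\Xi)$, so that $(\Xi^jf)_{n,l}(M)=(2\pi il)^jf_{n,l}(M)$. This gives \eqref{eq:decay}. Finally, $(X_if)_{n,0}$ is the derivative of $F_n$ along the vector $(r,w)X_i$. For $i=1,2,3$ these vectors are $(0,r)$, $(w,0)$ and $(r,-w)$, and \eqref{eq:Fdecay} follows.
\end{proof}

Now let $\rho$ be as in Theorem \ref{th:density}, and periodise it:
\begin{equation}\label{eq:P}
P(x)=\sum_{j\in\Z}\rho(x+2j)=\frac12\sum_{k\in\Z}\hat\rho(k)e(kx/2),\qquad
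\hat\rho(k)=\int_\R\rho(x)e(-kx/2)\,dx.
\end{equation}
Integrating by parts once and twice, we find that
\begin{equation}\label{eq:rhohat}
\hat\rho(k)\ll\|\rho\|_\eta(1+|k|)^{-1-\eta}.
\end{equation}
We must integrate $f(u(x)a(y))P(x)$ over $[-1,1]$. Since $u(x)=(1,(x/2,-x^2/4))v(x)$, we may apply \eqref{eq:fourier} with $M=v(x)a(y)$.

For the term $f_0$ we use the effective equidistribution of horocycles. By \cite[Thm.~1]{S13} (see also \cite[\S1.2]{S15}), we have
\[
\int_{-1}^{\beta}f_0(v(x)a(y))\,dx=(\beta+1)\int_Xf\,d\mu+O\big(y^{1/2}\log^3(2/y)\big),
\]
uniformly for $|\beta|\le1$. The weight $P$ can be inserted by partial integration. The terms with $c=0$ have $R=y^{-1/2}$, and so contribute $O(y\|\rho\|_{L^1})$ by Lemma \ref{lem:decay}.

Suppose that $c\ne0$. Put $w=(cx+d)/\sqrt y$ and
$g(r,w)=\left(\begin{smallmatrix}0&-1/r\\r&w\end{smallmatrix}\right)$. Choosing $\bar d$ to be the top left entry of $T$, we have
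\begin{gather*}
Tv(x)a(y)=v(\bar d/c)\,g(c\sqrt y,w),\\
n\Big(\frac{dx}2+\frac{cx^2}4\Big)+\frac{kx}2=\frac{-nd^2-2kd}{4c}+\frac{nyw^2+2k\sqrt y\,w}{4c}.
\end{gather*}
As a function of $d$ and $w$, each term has period $2|c|$ in $d$. When $d$ runs over a class modulo $2|c|$ and $x$ over $[-1,1]$, the variable $w$ covers $\R$ once. We expand $f_n(v(t)M)=\sum_lf_{n,l}(M)e(lt)$, and are led to the terms
\begin{equation}\label{eq:term}
\frac{\sqrt y}{2|c|}\,S(n,l,k;c)\int_\R f_{n,l}\big(g(c\sqrt y,w)\big)\,e\Big(\frac{nyw^2+2k\sqrt y\,w}{4c}\Big)dw.
\end{equation}
Let $D_k(y)$ be the sum of \eqref{eq:term} over $n\ge1$ and $c\ne0$ with $l=0$, and let $E_k(y)$ be the corresponding sum over $l\ne0$. The estimates below show that both converge absolutely. We have proved that
\begin{equation}\label{eq:decomp}
\begin{split}
\int_\R f(u(x)a(y))\rho(x)\,dx={}&\int_Xf\,d\mu\int_\R\rho(x)\,dx+\sum_{k\in\Z}\hat\rho(k)\big(D_k(y)+E_k(y)\big)\\
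&+O\big(\|\rho\|_{W^{1,1}}\,y^{1/2}\log^3(2/y)\big).
\end{split}
\end{equation}
Since $S(n,l,k;-c)=\overline{S(n,l,k;c)}$, it is enough to study these sums for $c>0$.

\section{Complete exponential sums}\label{sec:sums}

The goal of this section is Proposition \ref{prop:mean}, which bounds $|S(n,l,k;c)|$ on average over $c$ when $l\neq0$. We start with prime moduli. For $p>3$, $A,B\in\F_p^*$ and $C\in\F_p$, let
\[
\psi(x)=Ax^2+Cx+B/x,\qquad K_p(t)=p^{-1/2}\sum_{x\in\F_p^*}e_p(t\psi(x)).
\]
The following lemma is an application of the methods of Katz \cite{Katz}.

\begin{lemma}\label{lem:prime}
We have $|K_p(t)|\le3$ for $t\in\F_p^*$. Moreover, uniformly in $A,B,C$,
\[
\frac1{p-1}\sum_{t\in\F_p^*}|K_p(t)|\longrightarrow\kappa\qquad(p\to\infty).
\]
\end{lemma}

\begin{proof}
The map $\psi\colon\mathbb G_m\to\mathbb A^1$ is finite of degree $3$, and tamely ramified since $p>3$. Its poles have orders $2$ and $1$, so inertia at $\infty$ acts on the fibre through a transposition. Its geometric Galois group is therefore $S_3$. Thus $\mathcal G=\psi_*\overline{\mathbb Q}_\ell/\overline{\mathbb Q}_\ell$ is a tame, geometrically irreducible middle extension of rank $2$ and weight $0$. Inertia at $\infty$ acts on it by $1\oplus\chi$, with $\chi$ the quadratic character. The sum of its drops on $\mathbb A^1$ is the number of zeros of $\psi'$ in $\mathbb G_m$, counted with multiplicity, which is $3$.

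Let $\mathcal F$ be the Fourier transform of $\mathcal G$. Its trace at $t\in\F_p^*$ is $-p^{1/2}K_p(t)$. We use two standard consequences of the work of Deligne and Laumon for the Fourier transform of such a sheaf \cite[\S\S7.3--7.5]{Katz}.
\begin{enumerate}[(a)]
\item On $\mathbb G_m$, the sheaf $\mathcal F$ is lisse, geometrically irreducible and pure of weight $1$. Its rank is the sum of the drops of $\mathcal G$, and its slopes at $\infty$ are at most $1$.
\item If inertia at $\infty$ acts on $\mathcal G$ by a sum $\bigoplus\chi_i$ of tame characters, then inertia at $0$ acts by $\bigoplus\bar\chi_i$ on the quotient of $\mathcal F$ by its inertial invariants.
\end{enumerate}
By (a), the rank is $3$ and $|K_p(t)|\le3$. By (b), $\mathcal F$ is tame at $0$, and a generator of tame inertia has eigenvalues $1,1,-1$ and a one-dimensional fixed space. The square of this generator is a transvection.

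Let $H$ be the identity component of the geometric monodromy group of $\mathcal F$. It is semisimple \cite[Cor.~1.3.9]{Deligne}, and it contains the transvection. By Clifford's theorem, the $H$-irreducible constituents of $\mathcal F$ all have the same dimension. As $H$ is non-trivial, this dimension is $3$, and so $H$ is $\mathrm{SO}_3$ or $\SL_3$. The first of these contains no transvection. Hence $H=\SL_3$.

The function $|K_p(t)|^{2j}$ is the trace function of $(\mathcal F\otimes\mathcal F^\vee)^{\otimes j}$, on which scalars act trivially. The geometric invariants of this sheaf are therefore the $\mathrm{GL}_3$-invariants. Frobenius fixes them, and their dimension is $m_j=\int_{\SU(3)}|\tr g|^{2j}dg$. The sheaf is tame at $0$ and has slopes at most $1$ at $\infty$, so its $H^1_c$ on $\mathbb G_m$ has dimension at most $9^j+m_j$. The trace formula and Deligne's bound \cite[Thm.~3.3.1]{Deligne} now give
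\[
\sum_{t\in\F_p^*}|K_p(t)|^{2j}=m_jp+O_j(p^{1/2}).
\]
To finish, approximate $\sqrt z$ uniformly by polynomials on $[0,9]$.
\end{proof}

We pause to bound $\kappa$. By Schur--Weyl duality, $m_j=j!$ for $j\le3$. These are also the moments of the measure with mass $(2\pm\sqrt2)/4$ at the points $2\mp\sqrt2$. The cubic that agrees with $\sqrt z$ to first order at both points majorises $\sqrt z$ on $[0,\infty)$, because $\sqrt z$ has negative fourth derivative. Therefore
\[
\kappa\le\frac{2+\sqrt2}4\sqrt{2-\sqrt2}+\frac{2-\sqrt2}4\sqrt{2+\sqrt2}=\cos\frac\pi8<\frac{13}{14}.
\]

The next lemma is essentially the mean value theorem for twisted multiplicative functions of Kowalski and Soundararajan \cite[\S2]{KS}. We reproduce their argument, since uniformity is important for us.

\begin{lemma}\label{lem:twisted}
Let $\beta,\delta>0$ with $\beta+\delta<1$. For each prime $p$ let $V_p\colon\F_p^*\to[0,3]$ have mean value $\beta_p$, and suppose that $\beta_p\le\beta$ for $p>p_0$. Then
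\[
\sum_{q\le x}\mu^2(q)\prod_{p\mid q}V_p(q/p)\ll x(\log2x)^{-\delta}\qquad(x\ge1),
\]
with an implied constant depending only on $\beta$, $\delta$ and $p_0$.
\end{lemma}

\begin{proof}
We may assume that $x$ is large. Put $z=x^{1/(30\log\log x)}$, and write $q=rs$, where $s$ is the product of the primes $p\le z$ dividing $q$. The summand is at most $3^{\omega(r)}\prod_{p\mid s}V_p(rs/p)$.

Suppose first that $s\le x^{1/3}$. Shiu's theorem \cite[Thm.~1]{Shiu} states that if $\lambda$ is multiplicative with $0\le\lambda(r)\le3^{\omega(r)}$, then
\[
\sum_{\substack{r\le L\\r\equiv t\bmod s}}\lambda(r)\ll\frac L{\phi(s)\log L}\exp\Big(\sum_{p\le L}\frac{\lambda(p)}p\Big)
\]
uniformly for $(t,s)=1$ and $s\le L^{1/2}$. We take $L=x/s$, and let $\lambda$ be $3^{\omega(r)}$ restricted to integers without prime factors $p\le z$. The right hand side is then $O(x(\log\log x)^3/(s\phi(s)\log x))$. By the Chinese remainder theorem, the sum of $\prod_{p\mid s}V_p(ts/p)$ over the reduced classes $t$ modulo $s$ is $\phi(s)\prod_{p\mid s}\beta_p$. These terms therefore contribute
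\[
\ll\frac{x(\log\log x)^3}{\log x}\prod_{p\le z}\Big(1+\frac{\beta_p}p\Big)\ll x(\log x)^{\beta-1}(\log\log x)^3 .
\]
The terms with $s>x^{1/3}$ contribute at most
\[
\sum_{q\le x}\mu^2(q)3^{\omega(q)}\frac xq\Big(\frac s{x^{1/3}}\Big)^{1/\log z}
\le\frac x{(\log x)^{10}}\prod_{p\le x}\Big(1+\frac9p\Big)\ll\frac x{\log x}.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:mean}
Let $0<\delta<1-\kappa$ and $\eps>0$. Uniformly for $n\ge1$, $l\ne0$, $k\in\Z$ and $x\ge1$, we have
\[
\sum_{1\le c\le x}|S(n,l,k;c)|\ll(n|l|)^\eps x^{3/2}(\log2x)^{-\delta}.
\]
\end{prop}

\begin{proof}
Write $c=c_0c_1c_2^2$, where $c_j$, for $j=1,2$, is the product of the primes $p\nmid6nl$ with $p^j\,\|\,c$. Each prime factor of $c_0$ either divides $6nl$ or divides $c_0$ at least three times.

Let $\psi(d)=-nd^2-2kd+4l\bar d$. Then $2S(n,l,k;c)$ is the sum of $e_{4c}(\psi(d))$ over the $d$ modulo $4c$ that are coprime to $c$. By the Chinese remainder theorem, it is the product of a sum with at most $4c_0$ terms and of the sums
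\[
\sum_{\substack{d\bmod p^j\\p\nmid d}}e_{p^j}\big(\,\overline{4c/p^j}\;\psi(d)\big)\qquad(p\mid c_j,\ j=1,2).
\]
When $j=2$ we write $d=d_1+pd_2$. The sum over $d_2$ vanishes unless $\psi'(d_1)\equiv0\bmod p$, which has at most $3$ solutions. So this factor is at most $3p$ in modulus, and
\[
|S(n,l,k;c)|\le2c_0\cdot3^{\omega(c_2)}c_2\cdot c_1^{1/2}\prod_{p\mid c_1}\big|K_p\big(\,\overline{4c/p}\,\big)\big|,
\]
where $K_p$ is formed with $(A,B,C)=(-n,4l,-2k)$.

Fix $c_0$ and $c_2$ with $L=x/(c_0c_2^2)\ge1$. Take $V_p(t)=|K_p(\overline{4c_0c_2^2t})|$ if $p\nmid6nlc_0c_2$, and $V_p=0$ otherwise. Choose $\beta\in(\kappa,1-\delta)$. By Lemma \ref{lem:prime}, the hypothesis of Lemma \ref{lem:twisted} holds with $p_0$ depending only on $\beta$. The sum over $c_1\le L$ is therefore
\[
\ll c_0\,3^{\omega(c_2)}c_2\,L^{3/2}(\log2L)^{-\delta}
\ll c_0^{-3/8}\,3^{\omega(c_2)}c_2^{-7/4}\,x^{3/2}(\log2x)^{-\delta},
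\]
since $(\log2L)^{-\delta}\ll(x/L)^{1/8}(\log2x)^{-\delta}$. The sum over $c_2$ converges, and
\[
\sum_{c_0}c_0^{-3/8}\le\prod_p\big(1+O(p^{-9/8})\big)\prod_{p\mid6nl}(1-p^{-3/8})^{-1}\ll(n|l|)^\eps.\qedhere
\]
\end{proof}

\section{The secondary term}\label{sec:secondary}

Here we evaluate $D_k(y)$. Put $W_n(r)=\int_\R F_n(r,w)\,dw$. By \eqref{eq:Fdecay},
\begin{equation}\label{eq:W}
\int_\R|F_n(r,w)|\,dw+|rW_n'(r)|\ll n^{-1}(1+n|r|)^{-2}.
\end{equation}
Define
\[
J_n=\int_\R W_n(r)\frac{e(-\sgn(r)/8)}{\sqrt{2n|r|}}\,dr,\qquad
\gamma_Q(n)=\sum_{\substack{h\ge1\\Q\mid nh}}\frac{\mu(h)}{h^2}.
\]
Then $J_n\ll n^{-2}$ and $\gamma_Q(n)\ll(Q,n)^2/Q^2$. We first express $\Lambda_q$ in these terms.

\begin{lemma}\label{lem:Lambda}
The integral defining $\Lambda_q(f)$ converges absolutely, and
\[
\Lambda_q(f)=\sum_{n\ge1}\gamma_{q^2}(n)J_n\ll\tau(q^2)q^{-4}\|f\|_{\Cb4}.
\]
\end{lemma}

\begin{proof}
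Let $(c,d)=1$. By M\"obius inversion, the mean of $e(n(d\xi_1-c\xi_2))$ over the points $\xi$ of exact order $Q$ is
\[
\sum_{h\mid(Q,n)}h^2\mu(Q/h)\Big/\sum_{h\mid Q}h^2\mu(Q/h).
\]
This equals $\zeta(2)\gamma_Q(n)$. Indeed, both are multiplicative in $Q$. At $Q=p^j$, both equal $1$ if $p^j\mid n$, equal $-1/(p^2-1)$ if $p^{j-1}\,\|\,n$, and vanish otherwise.

As in the proof of Lemma \ref{lem:decay}, replacing $f(g)$ by $f(g\sigma(t))$ multiplies $f_n(M)$ by $e(-nrt)$. We average \eqref{eq:fourier} over the points of order $Q$, and integrate over $M\in\SL(2,\Z)\backslash\SL(2,\R)$. On unfolding the sum over $(c,d)$, the invariant probability measure becomes $\zeta(2)^{-1}dt'\,dr\,dw$ in the coordinates $v(t')g(r,w)$ with $0\le t'<1$. Thus
\begin{equation}\label{eq:nuQ}
\int_{Y_Q}f(g\sigma(t))\,d\nu_Q(g)-\int_Xf\,d\mu=\sum_{n\ge1}\gamma_Q(n)\iint F_n(r,w)e(-nrt)\,dr\,dw.
\end{equation}
By \eqref{eq:Fdecay} we have $\iint|F_n|\ll n^{-2}$ and $\iint|\nabla F_n|\ll n^{-1}$. One integration by parts shows that the double integral in \eqref{eq:nuQ} is $O(n^{-2}(1+|t|)^{-1})$. Also $\sum_n|\gamma_Q(n)|n^{-2}\ll\tau(Q)Q^{-2}$. Taking $t=s^2$ and $Q=q^2$, we obtain the absolute convergence and the bound, and we may integrate over $s$ term by term.

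Finally, $\int_{-L}^Le(-nrs^2)\,ds$ is $O((n|r|)^{-1/2})$ uniformly in $L$, and tends to $e(-\sgn(r)/8)/\sqrt{2n|r|}$ as $L\to\infty$. By dominated convergence, the $n$th double integral contributes $J_n$.
\end{proof}

We turn to the sums $S(n,0,k;c)$. For $m,N\ge1$ let
\[
H_k(m;N)=\sum_{j\bmod N}e_N(mj^2+kj).
\]
The reciprocity law for quadratic Gauss sums \cite[Thm.~1.2.2]{BEW} states that
\[
\sum_{d\bmod2m}e\Big(-\frac{Nd^2+2kd}{4m}\Big)=\sqrt{\frac{2m}N}\;e\Big(\frac{k^2}{4Nm}-\frac18\Big)H_k(m;N).
\]
Removing the condition $(d,c)=1$ by M\"obius inversion, we deduce that
\begin{equation}\label{eq:gauss}
S(n,0,k;c)=e\Big(\frac{k^2}{4nc}-\frac18\Big)\sum_{hm=c}\mu(h)\sqrt{\frac{2m}{nh}}\,H_k(m;nh)\qquad(c\ge1).
\end{equation}
The secondary term arises because $H_k(m;N)$ need not have mean zero in $m$. A fraction $j/N$ with reduced denominator $q$ satisfies $N\mid j^2$ exactly when $q^2\mid N$. So the mean is
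\begin{equation}\label{eq:b}
b_k(N)=\sum_{\substack{j\bmod N\\N\mid j^2}}e_N(kj)=\sum_{q^2\mid N}\mathfrak c_q(k),
\end{equation}
where $\mathfrak c_q(k)$ is the Ramanujan sum. Note that $|b_k(N)|\le\sum_{q^2\mid N}\phi(q)\le N^{1/2}$. For $Z>0$ put
\[
\Delta_k(Z;N)=\sum_{1\le m\le Z}H_k(m;N)-b_k(N)Z,
\]
and let
\begin{equation}\label{eq:R}
\mathcal R_k(y)=\sqrt y\sum_{N\ge1}\frac{\tau(N)}{N^{3/2}}\int_0^\infty\frac{|\Delta_k(Z;N)|\,dZ}{Z^{3/2}(1+NZ\sqrt y)^2}.
\end{equation}

\begin{prop}\label{prop:D}
Uniformly in $k$, we have $\mathcal R_k(y)\ll y^{1/3}$ and
\[
D_k(y)=y^{1/4}\sum_{q\ge1}\mathfrak c_q(k)\Lambda_q(f)
+O\Big(\mathcal R_k(y)+\min\big\{y^{1/4},\,(1+|k|)y^{1/2}\log(2/y)\big\}\Big).
\]
\end{prop}

\begin{proof}
Squaring out shows that $|H_k(m;N)|^2\le2N(m,N)$. Since $\sum_{m\le Z}(m,N)^{1/2}\le\tau(N)Z$, and since $\Delta_k(Z;N)$ has period $N$ in $Z$, it follows that
\[
\Delta_k(Z;N)\ll\tau(N)N^{1/2}\min\{Z,N\}\le\tau(N)N^{2/3}Z^{5/6}.
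\]
Hence
\[
\mathcal R_k(y)\ll\sqrt y\sum_N\tau(N)^2N^{-5/6}(N\sqrt y)^{-1/3}\ll y^{1/3}.
\]
The same bound for $H_k$ shows that, for any decreasing function $\theta\ge0$,
\begin{equation}\label{eq:Hsum}
\sum_{m\ge1}|H_k(m;N)|\frac{\theta(m)}{m^{1/2}}\ll\tau(N)N^{1/2}\sum_{m\ge1}\frac{\theta(m)}{m^{1/2}}.
\end{equation}

By \eqref{eq:term} and \eqref{eq:gauss}, the terms of $D_k(y)$ with $c>0$ have sum
\begin{equation}\label{eq:Dplus}
\frac{e(-1/8)\sqrt y}{\sqrt2}\sum_{n,h,m\ge1}\frac{\mu(h)H_k(m;N)}{n^{1/2}h^{3/2}m^{1/2}}
\int_\R F_n(hm\sqrt y,w)\,e\Big(\frac{(k+n\sqrt y\,w)^2}{4Nm}\Big)dw,
\end{equation}
where $N=nh$. We replace the last exponential by $1$, and estimate the cost in two ways. By \eqref{eq:W} and \eqref{eq:Hsum}, it is
\[
\ll\sqrt y\sum_N\frac{\tau(N)^2}N\sum_m\frac1{m^{1/2}(1+Nm\sqrt y)^2}
\ll\sqrt y\sum_N\frac{\tau(N)^2}{N(N\sqrt y)^{1/2}}\ll y^{1/4}.
\]
On the other hand, $e(t)-1\ll|t|^{1/2}$, so the exponential differs from $1$ by $O((1+|k|)(1+n|w|)(Nm)^{-1/2})$. Since $\int(1+n|w|)|F_n(r,w)|\,dw\ll n^{-1}(1+|r|)^{-1}$, the cost is also
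\[
\ll(1+|k|)\sqrt y\sum_N\frac{\tau(N)^2}{N^{3/2}}\sum_m\frac1{m(1+m\sqrt y)}\ll(1+|k|)\sqrt y\log(2/y).
\]

The integral in \eqref{eq:Dplus} has now become $W_n(hm\sqrt y)$. Partial summation and \eqref{eq:W} give
\[
\sum_m\frac{H_k(m;N)}{m^{1/2}}W_n(hm\sqrt y)=\frac{b_k(N)}{(h\sqrt y)^{1/2}}\int_0^\infty\frac{W_n(r)}{r^{1/2}}\,dr
+O\bigg(\frac1n\int_0^\infty\frac{|\Delta_k(Z;N)|\,dZ}{Z^{3/2}(1+NZ\sqrt y)^2}\bigg).
\]
The error terms contribute $O(\mathcal R_k(y))$ to \eqref{eq:Dplus}. The terms with $c<0$ are treated in the same way, with $e(1/8)$, $\overline{H_k}$ and $W_n(-r)$ in place of $e(-1/8)$, $H_k$ and $W_n(r)$. As $b_k(N)$ is real, the two main terms add up to
\[
y^{1/4}\sum_{n,h\ge1}\frac{\mu(h)b_k(nh)}{h^2}J_n
=y^{1/4}\sum_{q\ge1}\mathfrak c_q(k)\sum_{n\ge1}\gamma_{q^2}(n)J_n,
\]
by \eqref{eq:b}. All of these sums converge absolutely. Lemma \ref{lem:Lambda} completes the proof.
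\end{proof}

\section{Error terms}\label{sec:error}

It remains to bound $E_k(y)$ and to sum over $k$. Take the weighted geometric mean of \eqref{eq:decay} for $(j,m)=(1,4)$ and $(2,3)$, with weights $\frac78$ and $\frac18$. This gives
\[
f_{n,l}(M)\ll|l|^{-9/8}R^{9/4}(1+nR)^{-31/8}\le|l|^{-9/8}n^{-9/4}(1+nR)^{-13/8}.
\]
Integrating over $w$ in \eqref{eq:term}, we obtain
\[
E_k(y)\ll\sqrt y\sum_{n\ge1}\sum_{l\ne0}\frac1{n^{13/4}|l|^{9/8}}\sum_{c\ge1}\frac{|S(n,l,k;c)|}{c\,(1+c\sqrt y)^{5/8}}.
\]
We split the range of $c$ dyadically and apply Proposition \ref{prop:mean} with $\eps=\frac1{16}$. The sums over $n$ and $l$ converge, and so
\begin{equation}\label{eq:E}
E_k(y)\ll\sqrt y\sum_{x=1,2,4,\dots}\frac{x^{1/2}(\log2x)^{-\delta}}{(1+x\sqrt y)^{5/8}}\ll y^{1/4}\log^{-\delta}(2/y),
\end{equation}
uniformly in $k$. For the last step, note that the terms with $x\le y^{-1/4}$ contribute $O(y^{3/8})$. The others have $\log2x\gg\log(2/y)$, and decay geometrically on both sides of $x=y^{-1/2}$.

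We insert \eqref{eq:E} and Proposition \ref{prop:D} into \eqref{eq:decomp}. The minimum in that proposition is at most
\[
(1+|k|)^{\eta/2}\,y^{1/4}\big(y^{1/4}\log(2/y)\big)^{\eta/2}.
\]
By \eqref{eq:rhohat}, the errors therefore have total $O(\|\rho\|_\eta\,y^{1/4}\log^{-\delta}(2/y))$. For the main term, \eqref{eq:P} gives
\[
\sum_{k\in\Z}\hat\rho(k)\mathfrak c_q(k)=2\sum_{\substack{j\bmod q\\(j,q)=1}}P\Big(\frac{2j}q\Big)=2\sum_{\substack{j\in\Z\\(j,q)=1}}\rho\Big(\frac{2j}q\Big).
\]
This proves Theorem \ref{th:density} for $y\le1$. For $y>1$ it is trivial, since the last sum is $O(q\|\rho\|_\eta)$ and $\sum_qq|\Lambda_q(f)|\ll1$.

Theorem \ref{th:main} follows on choosing a fixed $\rho\in C_c^\infty(\R)$ for which $P$ is identically $\frac12$. \qed

\section{Proof of Corollary \ref{cor:sharp}}\label{sec:cor}

Fix $n\ge1$, and let $\Psi\in C_c^\infty(v(\Z)\backslash\SL(2,\R))$. The Poincar\'e series
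\begin{equation}\label{eq:poincare}
f((1,\xi)M)=\sum_{(c,d)=1}\Psi(TM)\,e\big(n(d\xi_1-c\xi_2)\big)
\end{equation}
is the sum of the $\Gamma$-translates of $\Psi(M)e(n\xi_1)$, taken modulo the group generated by $v(\Z)$ and $\Z^2$. It thus defines an element of $C_c^\infty(X)$. Comparing with \eqref{eq:fourier}, we see that $f_n=\Psi$ and that $f_{n'}=0$ for every other $n'\ge0$. In particular $\int_Xf\,d\mu=0$.

Take $n=q_0^2$ and $\Psi(M)=\Phi(r,w)$, where $\Phi\in C_c^\infty(\R^2\setminus\{0\})$ is even, non-negative and not identically zero. Then $f$ is real. We have $\gamma_{q^2}(q_0^2)=6/\pi^2$ if $q\mid q_0$. Otherwise $\gamma_{q^2}(q_0^2)=0$, because $q^2\mid q_0^2h$ then forces $h$ to have a square factor. By Lemma \ref{lem:Lambda}, $\Lambda_q(f)=0$ unless $q\mid q_0$, in which case
\[
\Lambda_q(f)=\frac3{\pi^2q_0}\iint\frac{\Phi(r,w)}{|r|^{1/2}}\,dr\,dw>0.
\]
For $\rho=\frac12\mathbf 1_{[-1,1]}$ we take $q_0=1$ and apply Theorem \ref{th:main}. Otherwise $\rho$ is continuous, so we can choose $q_0$ such that $\rho(2j/q_0)>0$ for some $j$. We then apply Theorem \ref{th:density}. \qed

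\section{Proof of Theorem \ref{th:power}}\label{sec:power}

We begin by improving the bound for $\mathcal R_0(y)$. Let $D$ run over the non-zero integers congruent to $0$ or $1$ modulo $4$, and let $\chi_D$ be the Kronecker symbol. Gauss's evaluation may be written as
\[
H_0(m;q)=\sum_{|D|=q}\sqrt D\,\chi_D(m)\qquad\text{for }(m,q)=1,
\]
where $\sqrt D=i\sqrt{|D|}$ if $D<0$. The right hand side vanishes when $(m,q)>1$. Since $H_0(m;N)=hH_0(m/h;N/h)$ for $h=(m,N)$, we deduce that
\[
\Delta_0(Z;N)=\sum_{h|D|=N}h\sqrt D\,s_D(Z/h).
\]
Here $s_D(L)=\sum_{m\le L}\chi_D(m)$ if $D$ is not a square, and $s_D(L)=\sum_{m\le L}\chi_D(m)-L\phi(D)/D$ if it is.

For square $D$ we have $s_D(L)\ll\min\{L,\tau(D)\}\le\tau(D)L^{1/2}$. For non-square $D$, Jutila \cite{Jutila} proved that
\[
\sum_{|D|\le B}|s_D(L)|^2\ll B^{1+\eps}L.
\]
By Cauchy's inequality, and a direct estimate when $Z<1$, it follows that
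\[
\sum_{N\le B}|\Delta_0(Z;N)|\ll B^{3/2+\eps}\min\{Z,Z^{1/2}\}\le B^{3/2+\eps}Z^{1/2+3\eps}
\]
for $0<\eps\le\frac16$. A dyadic decomposition of \eqref{eq:R} now gives
\[
\mathcal R_0(y)\ll\sqrt y\sum_{B=1,2,4,\dots}B^{2\eps}(B\sqrt y)^{-3\eps}\ll y^{1/2-3\eps/2}.
\]
When $P$ is identically $\frac12$, only $k=0$ occurs in \eqref{eq:decomp}. Hence, by Proposition \ref{prop:D} and after renaming $\eps$,
\begin{equation}\label{eq:reduction}
\mathcal E_f(y)=E_0(y)+O\big(\|f\|_{\Cb5}\,y^{1/2-\eps}\big).
\end{equation}
This proves (i).

For (ii), we consider the terms of $E_0(y)$ with $c>0$, those with $c<0$ being similar. For real $c\ge1$, let $I(c)$ be the coefficient of $S(n,l,0;c)$ in \eqref{eq:term}. Substituting $w=t/(c\sqrt y)$, we find that
\[
I(c)=\frac1{2c^2}\int_\R f_{n,l}\big(g(1,t)a(c^2y)\big)\,e\Big(\frac{nt^2}{4c^3}\Big)dt.
\]
We differentiate in $c$ and then return to the variable $w$. Let $j\ge A+2$ be an integer. Applying \eqref{eq:decay} with $m=2j+4$ to $f$ and $X_3f$, we obtain
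\begin{align*}
|I(c)|+|cI'(c)|&\ll\frac{\sqrt y}c\int_\R\big(|f_{n,l}|+|(X_3f)_{n,l}|\big)\big(g(c\sqrt y,w)\big)\,(1+nw^2)\,dw\\
&\ll\frac{\|f\|_{\Cb{3j+5}}\sqrt y}{(n|l|)^j\,c\,(1+c\sqrt y)}.
\end{align*}
Partial summation and the hypothesis now yield
\[
E_0(y)\ll\|f\|_{\Cb{3j+5}}\sqrt y\int_1^\infty\frac{x^{\vartheta-2}\,dx}{1+x\sqrt y}\ll\|f\|_{\Cb{3j+5}}\,y^{1-\vartheta/2}.
\]
Together with \eqref{eq:reduction}, this gives (ii).

For (iii), choose $\theta\in C_c^\infty(\R)$ with integral $1$. Let $f$ be the series \eqref{eq:poincare} in which
\[
\Psi(v(t)g(r,w))=2e(lt)\,rW(r)\theta(w)\qquad(r>0),
\]
and $\Psi=0$ on matrices with $r\le0$. Then \eqref{eq:term} and the trivial bound for $S(n,l,0;c)$ give
\begin{align*}
E_0(y)&=y\sum_{c\ge1}S(n,l,0;c)W(c\sqrt y)\int_\R\theta(w)\,e\Big(\frac{nyw^2}{4c}\Big)dw\\
&=y\sum_{c\ge1}S(n,l,0;c)W(c\sqrt y)+O_{n,W}(y^{3/2}).
\end{align*}
By \eqref{eq:reduction} and the hypothesis, $E_0(y)\ll_fy^{1-\vartheta/2}$. Taking $y=x^{-2}$ completes the proof. \qed

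\end{document}
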